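\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{\bf The Exceptional Range of the Cohen--Dahmen--Daubechies--DeVore
Interpolation Theorem: An Obstruction, an Explicit $K$-Functional,
and Applications to Weighted Critical Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen, Dahmen, Daubechies, and DeVore identified the real interpolation
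spaces between $W^{1,1}$ and $W^{s,p}$, $0<s<1$, when $sp<1$. We study
the remaining range $sp\ge1$. First, we prove in every dimension that no
interpolation space of exponent $\theta$ in this range can be described
by the sizes of the differences $|f(x)-f(y)|$. This excludes all formulae
of Gagliardo, mean oscillation, or Brezis--Seeger--Van Schaftingen--Yung
type. Second, we find a formula of another kind. For every conservative
symmetric Markov semigroup and every weight, we compute the $K$-functional
between the weighted $L^1$ space and the dual of the Dirichlet space, up
to absolute constants, from a clamped sum along the Markov chain. On the
line, this describes all real interpolation spaces between $W^{1,1}$ and
$H^s$, $0\le s<1$, by counting the jumps of an integral along a stable
process. It also characterizes ${\rm BV}+H^{1/2}$ and extends to
Muckenhoupt weights.
\end{abstract}

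{\small\noindent 2020 {\it Mathematics Subject Classification}.
Primary 46B70; Secondary 46E35, 31C25, 60J55.

\noindent{\it Key words and phrases.} Real interpolation, critical Sobolev
space, Muckenhoupt weight, Dirichlet form, truncated variation.}

\tableofcontents

\section{Introduction}

All functions below are real-valued unless the contrary is stated.

The space $W^{1,1}(\R^n)$ has no unconditional basis, so its interpolation
spaces cannot simply be read off from sequence spaces. Cohen et al.\
\cite{cddd} overcame this with weak type estimates for wavelet
coefficients and mean oscillations. Li et al.\ \cite{lyyzz} extended these
estimates to Muckenhoupt weights. The outcome is the following theorem,
due to \cite{cddd} for $\upsilon\equiv1$ and to \cite[Theorem 1.3]{lyyzz}
in general.

\begin{thmA}
Let $\upsilon\in A_1$, $p\in(1,\infty)$, $\theta\in(0,1)$,
$\sigma:=1-\theta+\theta s$, and $\frac1q:=1-\theta+\frac\theta p$. If
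$s\in(-\infty,\frac1p)\cup(1,\infty)$, then
$(W^{1,1}_\upsilon,B^{s,\upsilon}_{p,p})_{\theta,q}=B^{\sigma,\upsilon}_{q,q}$.
\end{thmA}

For $s\in[\frac1p,1)$, which we call the \emph{exceptional range}, the
conclusion is false; see Brezis and Mironescu \cite{bm}. In this range
Brezis et al.\ \cite{bvy,bsvy} obtained one-sided substitutes for the
Gagliardo--Nirenberg inequality, using level sets of difference quotients.
Curc\u a \cite{c24,c26} studied related exceptional couples and drew
attention to the lack of explicit descriptions for them. The question we
address is \emph{what the interpolation spaces in the exceptional range
are}.

We first show that the usual kinds of formulae cannot answer this
question. Write $Df(x,y):=|f(x)-f(y)|$. A \emph{size functional} is a map
$\cY$ from the nonnegative continuous functions on $\R^n\times\R^n$ to
$[0,\infty]$ that is nondecreasing and satisfies
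$\cY(\Gamma+\Gamma')\le\kappa[\cY(\Gamma)+\cY(\Gamma')]$ for a fixed
$\kappa$. Gagliardo norms, the weak norms of \cite{bvy,bsvy}, and lattice
quasi-norms of mean oscillations all have the form $\cY(Df)$. So do
Lebesgue norms of compactly supported $f$, because
$|f(x)|=\lim_{|y|\to\infty}Df(x,y)$.

\begin{theorem}\label{t-size}
Let $n\in\mathbb N$, $p\in(1,\infty)$, and $s,\theta\in(0,1)$. The
following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a size functional $\cY$ such that, for all
compactly supported Lipschitz functions $f$ on $\R^n$,
\begin{equation}\label{e-size}
\sup_{t>0}t^{-\theta}K(t,f;W^{1,1},W^{s,p})\lesssim\cY(Df)
\lesssim\|f\|_{W^{1,1}}^{1-\theta}\|f\|_{W^{s,p}}^{\theta}.
\end{equation}
\item[\rm(ii)] $sp<1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The norm of $(W^{1,1},W^{s,p})_{\theta,r}$, for any $r\in(0,\infty]$, lies
between the two outer terms of \eqref{e-size}, and so does the complex
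interpolation norm. Hence, for $sp\ge1$, none of these norms is equivalent
to a size functional of $Df$. By contrast, Van Schaftingen \cite{vs}
described the sum $\dot W^{s,p}+\dot W^{1,sp}$ by such a functional when
$sp>1$.
\end{remark}

A correct formula must therefore see the signs of the increments of $f$.
We obtain one from a general result on Markov semigroups. It is convenient
to use the quadratic version of the $K$-functional,
\[
L_\lambda(f;\X_0,\X_1):=\inf\left\{\lambda\|f_0\|_{\X_0}
+\|f_1\|_{\X_1}^2:f=f_0+f_1\right\},\qquad\lambda>0.
\]
By the power theorem \cite[Theorem 3.11.6]{bl}, if $\theta\in(0,1)$,
$r\in(0,\infty]$, and $q:=\frac2{2-\theta}$, then
\begin{equation}\label{e-power}
\|f\|_{(\X_0,\X_1)_{\theta,r}}^q\sim
\left\|\lambda^{q-2}L_\lambda(f;\X_0,\X_1)\right\|_{L^{r/q}(d\lambda/\lambda)}.
\end{equation}

Let $(E,m)$ be a $\sigma$-finite standard Borel space. Let $\{P_t\}_{t\ge0}$
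be a strongly continuous semigroup of self-adjoint, positivity preserving
contractions on $L^2(m)$ with $P_t1=1$. Denote its Dirichlet form by $\cE$
and the form domain by $H$, with $\|g\|_H^2:=\|g\|_2^2+\cE(g)$. Let
$\upsilon:E\to(0,\infty)$ be any measurable function. For $\mu\in L^2(m)$,
set
\[
\cL_\lambda(\mu):=\inf\left\{\lambda\int_E|\mu_0|\upsilon\,dm
+\|\mu_1\|_{H^*}^2:\mu=\mu_0+\mu_1,\ \mu_0,\mu_1\in L^2(m)\right\}.
\]
Given $N\in\mathbb N$, let $X_0,\dots,X_N$ be the Markov chain with
transition operator $P_{1/N}$ and initial distribution $m$. The symbol $\E$
denotes integration against its $\sigma$-finite law. Starting from
$B_0:=0$, define the \emph{clamped sum} by
\begin{equation}\label{e-clamp}
Y_k:=B_{k-1}+\frac{\mu(X_k)}N,\qquad
B_k:=\max\left\{-\lambda\upsilon(X_k),\min\{Y_k,\lambda\upsilon(X_k)\}\right\}.
\end{equation}
Its \emph{mean work} is the final energy plus the energy lost in clamping:
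\[
\cW_{N,\lambda}(\mu):=\E\left[B_N^2+\sum_{k=1}^N\left(Y_k^2-B_k^2\right)\right].
\]
No optimization enters this quantity.

\begin{theorem}\label{t-main}
For any $\mu\in L^2(m)$ and $\lambda>0$,
\[
\frac25\cL_\lambda(\mu)\le\inf_{N\in\mathbb N}\cW_{N,\lambda}(\mu)
\le\limsup_{N\to\infty}\cW_{N,\lambda}(\mu)\le8\cL_\lambda(\mu).
\]
\end{theorem}

The proof conditions the clamped sum on the current position of the chain.
One energy identity then shows that the averaged overshoots give a nearly
optimal $\mu_0$, and that the averaged clamped sums give a nearly optimal
dual function. The recursion \eqref{e-clamp} itself is classical. It is
Moreau's catching-up scheme \cite{m}, or the stop operator of hysteresis
theory \cite{kp}. Connections between reflected processes and double
obstacle problems are also familiar in singular control \cite{ta}.

Theorem \ref{t-main} has the following two applications.

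\medskip
\textbf{(I) The exceptional range on the line.}
Let $a$ be a function on a subset of $[0,1]$ containing $0$ and $1$, with
$a(0)=0$. Define
\[
V_\lambda(a):=\sup_{t_0<\dots<t_J}\sum_{j=1}^J
\left(|a(t_j)-a(t_{j-1})|-\lambda\right)_+,\qquad
\Phi_\lambda(a):=\lambda V_\lambda(a)+\min\{\lambda,|a(1)|\}^2.
\]
Here $V_\lambda$ is the truncated variation; see \cite{lg}. Let
$N_\lambda(a)$ be the largest number of nonoverlapping intervals across
each of which $a$ changes by more than $\lambda$.

\begin{theorem}\label{t-line}
Let $s\in[0,1)$, and let $X$ be the symmetric $(2-2s)$-stable process on
$\R$ started from Lebesgue measure. For $f\in L^2(\R)$ and $\varepsilon>0$,
put $f_\varepsilon:=f*\rho_\varepsilon$ and
$I_\varepsilon(t):=\int_0^t(f_\varepsilon+f_\varepsilon')(X_\tau)\,d\tau$,
$t\in[0,1]$.
\begin{enumerate}
\item[\rm(i)] If $f\in W^{1,1}+H^s$, then
$L_\lambda(f;W^{1,1},H^s)\sim\sup_\varepsilon\E\Phi_\lambda(I_\varepsilon)$
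with absolute constants.
\item[\rm(ii)] If $f\in W^{1,1}+H^s$, $\theta\in(0,1)$, $r\in(0,\infty]$,
and $q:=\frac2{2-\theta}$, then
\[
\|f\|_{(W^{1,1},H^s)_{\theta,r}}\sim\sup_{\varepsilon>0}
\left\|\lambda\left[\E N_\lambda(I_\varepsilon)\right]^{\frac1q}
\right\|_{L^r(d\lambda/\lambda)}.
\]
\item[\rm(iii)] A function $f\in L^2(\R)$ belongs to ${\rm BV}+H^s$ if and
only if $\sup_\varepsilon\E\Phi_1(I_\varepsilon)<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Theorem \ref{t-line} covers the whole exceptional range
$s\in[\frac12,1)$ for $n=1$ and $p=2$. For $s=\frac12$, $X$ is the Cauchy
process. For $s<\frac12$ and $r=q$, Theorem A shows that the expression in
part (ii) is a Besov norm. For $s\ge\frac12$ it is not, by Theorem
\ref{t-size}.
\item[(ii)] The upper bounds for $\E\Phi_\lambda$ can also be derived from
the Kipnis--Varadhan and Lyons--Zheng martingale decompositions
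\cite{kv,lz} and the jump inequality for martingales. The relation between
jump counts and real interpolation of path spaces is developed in
\cite{px,msz}. The point here is the converse: the path statistics
produce a decomposition of $f$ itself.
\end{enumerate}
\end{remark}

\textbf{(II) Muckenhoupt weights and other exponents.}
Let $s\in(0,1)$, $\upsilon\in A_1(\R)$, $u\in A_2(\R)$, and $w:=1/u$. Take
$E:=\R$, $dm:=w\,dx$, and
\begin{equation}\label{e-form}
\cE(g):=\iint_{|x-y|<1}
\frac{|g(x)-g(y)|^2}{|x-y|^{2-2s}\,w([x,y])}\,w(x)w(y)\,dx\,dy,
\end{equation}
where $[x,y]$ is the interval between $x$ and $y$. For
$f\in C_c^\infty(\R)$, set
\[
\cW^{\upsilon,u}_\lambda(f):=\limsup_{N\to\infty}\cW_{N,\lambda}\big((f+f')u\big).
\]
For $p\in(1,\infty)\setminus\{2\}$ and $\beta:=p/|p-2|$, let
$\mathcal U_p$ be the set of weights $\omega$ satisfying
$\|\omega\|_{L^\beta}\le1$ and $M\omega\le2\|M\|_{L^\beta\to L^\beta}\omega$.

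\begin{theorem}\label{t-weight}
With this notation, the following hold for all $f\in C_c^\infty(\R)$ and
$\lambda>0$.
\begin{enumerate}
\item[\rm(i)] $L_\lambda(f;W^{1,1}_\upsilon,H^s_u)\sim\cW_\lambda^{\upsilon,u}(f)$,
with constants depending only on $s$ and on upper bounds for
$[\upsilon]_{A_1}$ and $[u]_{A_2}$.
\item[\rm(ii)] For the Bessel potential space $H^{s,p}$,
\[
L_\lambda(f;W^{1,1}_\upsilon,H^{s,p})\sim
\begin{cases}
\inf_{\omega\in\mathcal U_p}\cW^{\upsilon,1/\omega}_\lambda(f)&\text{if }1<p<2,\\[2pt]
\sup_{\omega\in\mathcal U_p}\cW^{\upsilon,\omega}_\lambda(f)&\text{if }2<p<\infty.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] We have $H^s_\upsilon=B^{s,\upsilon}_{2,2}$, and $C_c^\infty$ is
dense in $W^{1,1}_\upsilon+H^s_\upsilon$. Thus the case $u=\upsilon$,
together with \eqref{e-power}, describes the spaces of Theorem A for $n=1$,
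$p=2$, and all $s\in[\frac12,1)$.
\item[(ii)] The problem is not solved in full. For $n\ge2$ we describe the
interpolation spaces between $L^1(\R^n)$ and $H^{s-1}(\R^n)$ (Theorem
\ref{t-rn}), but for $W^{1,1}(\R^n)$ we obtain only Theorem \ref{t-size}
and a necessary condition (Remark \ref{r-gn}). For $p\ne2$, our formula
concerns $H^{s,p}$ rather than $W^{s,p}$, and it contains an extremum over
weights.
\end{enumerate}
\end{remark}

Sections \ref{s2} and \ref{s3} contain the proofs of Theorems \ref{t-size}
and \ref{t-main}. Section \ref{s4} converts the mean work into path
statistics and proves Theorem \ref{t-line}. Section \ref{s5} treats
weights.

Finally, we fix the notation. The relation $A\lesssim B$ means $A\le CB$
with $C$ independent of the functions and of $\lambda$, and $A\sim B$ means
$A\lesssim B\lesssim A$. We write $p'$ for the conjugate exponent, $M$ for
the Hardy--Littlewood maximal operator, and $\{\rho_\varepsilon\}$ for a
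standard nonnegative mollifier supported in $\{|x|\le\varepsilon\}$. Weights
are identified with measures. All function spaces are inhomogeneous. The
Gagliardo seminorm is $[\,\cdot\,]_{s,p}$, and
$\|f\|_{W^{s,p}}:=\|f\|_p+[f]_{s,p}$. With $J^s:=(1-\Delta)^{s/2}$, we put
$\|f\|_{H^{s,p}}:=\|J^sf\|_p$, $\|f\|_{H^s_u}:=\|J^sf\|_{L^2_u}$, and
$H^s:=H^{s,2}$.

\section{Proof of Theorem \ref{t-size} (No Description by Differences)}\label{s2}

If $sp<1$, then Theorem A shows that the Gagliardo norm of $W^{\sigma,q}$
satisfies \eqref{e-size}. In the rest of this section, $\frac1p\le s<1$. Set
\[
\gamma(\tau):=\tau^{\frac1p-s}\ \text{ if }sp>1,\qquad
\gamma(\tau):=\left(\log\tfrac1\tau\right)^{\frac1p}\ \text{ if }sp=1.
\]
Let $c(x):=\max\{-\frac12,\min\{x,\frac12\}\}$ and $u_\tau(x):=c(x/\tau)-c(x)$.

\begin{lemma}\label{l-block}
Let $\tau\in(0,\frac1{16}]$. Then $[u_\tau]_{s,p}\lesssim\gamma(\tau)$.
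Moreover, there is a Lipschitz function $v_\tau:\R\to[0,1]$, equal to $1$ on
$[-\frac\tau2,\frac\tau2]$ and supported in
$[-\frac{\sqrt\tau}2,\frac{\sqrt\tau}2]$, such that
$[v_\tau]_{1-s,p'}\lesssim1/\gamma(\tau)$.
\end{lemma}

\begin{proof}
Write $\Delta_th:=h(\cdot+t)-h$. The function $u_\tau$ is supported in
$[-\frac12,\frac12]$, has variation at most $2$, and is
$\tau^{-1}$-Lipschitz. Hence
$\|\Delta_tu_\tau\|_p^p\lesssim\min\{t/\tau,1\}^{p-1}\min\{t,1\}$.
Integration against $t^{-1-sp}\,dt$ gives the first estimate.

Fix a Lipschitz function $v$ with
$\mathbf 1_{[-1/2,1/2]}\le v\le\mathbf 1_{[-1,1]}$. If $sp>1$, take
$v_\tau:=v(\cdot/\tau)$; the estimate follows by scaling. If $sp=1$, let
$\ell:=\lfloor\frac12\log_2\frac1\tau\rfloor$, $r_j:=2^j\tau$, and
$v_\tau:=\ell^{-1}\sum_{j=0}^{\ell-1}v(\cdot/r_j)$. Then
\[
t^{-1/p'}\|\Delta_tv_\tau\|_{p'}\lesssim\frac1\ell\sum_{j=0}^{\ell-1}
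\min\left\{(t/r_j)^{1/p},(r_j/t)^{1/p'}\right\}.
\]
The right-hand side is $O(1/\ell)$ in $L^\infty$ and $O(1)$ in $L^1(dt/t)$.
It is therefore $O(\ell^{-1/p})$ in $L^{p'}(dt/t)$, as required.
\end{proof}

The next proposition constructs a function $G$ whose increments are
essentially dominated by those of a monotone function $F$, although $G$ is
much larger than $F$ when tested against a suitable $\psi$. Fix
$\chi\in C_c^\infty(\R^n)$ with $\mathbf 1_{[0,1]^n}\le\chi\le1$. For $h$ on
$\R$, put $\widetilde h(x):=\chi(x)h(x_1)$. From
\begin{equation}\label{e-cut}
\left|D\widetilde h(x,y)-\chi(x)Dh(x_1,y_1)\right|\le\|h\|_\infty D\chi(x,y)
\end{equation}
and integration in $(y_2,\dots,y_n)$, we get
$\|\widetilde h\|_{W^{s,p}}\lesssim\|h\|_\infty+[h]_{s,p}$.

\begin{proposition}\label{p-constr}
For any $N\in\mathbb N$ and $\varepsilon>0$, there are Lipschitz functions
$F,G,\psi:\R\to[-1,1]$ and $h_1,\dots,h_{2N-1}:\R\to\mathbb C$ with the
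following properties, where the constants do not depend on $N$ or
$\varepsilon$.
\begin{enumerate}
\item[\rm(i)] $\|\widetilde F\|_{W^{1,1}}\lesssim1$ and
$\|\widetilde F\|_{W^{s,p}}\lesssim N^{1/p}$.
\item[\rm(ii)] $\psi$ is supported in $[0,1]$,
$[\psi]_{1-s,p'}\lesssim N^{1/p'}$, and $\int G'\psi\ge N/2$.
\item[\rm(iii)] $\sum_j\|h_j\|_\infty\le1$ and
$\|\widetilde h_j\|_{W^{1,1}}^{1-\theta}\|\widetilde h_j\|_{W^{s,p}}^\theta\le\varepsilon$
for each $j$.
\item[\rm(iv)] $DG\le5DF+2\sum_jDh_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.} We define sets
$[0,1]=E_0\supset E_1\supset\dots\supset E_{2N}$, where $E_k$ consists of
$n_k$ intervals of equal length and $n_0=1$. Let $\nu_k$ be normalized
Lebesgue measure on $E_k$, and let $F_k(x):=\nu_k((-\infty,x])$.

Given $E_{k-1}$, divide each of its intervals into $Q\ge2$ equal parts,
called the \emph{cells of generation $k$}. Their number is $n_k:=Qn_{k-1}$.
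Denote their length by $d$ and their centers by $x_i$. As $Q\to\infty$, the
number $n_k^{1/p'}d^{s-1/p}$ is a fixed multiple of $Q^{1-s}$. So, for large
$Q$, we can define $\tau\in(0,\frac1{16}]$ by
\[
\gamma(\tau)=n_k^{1/p'}d^{s-1/p},
\]
and $\tau\to0$ as $Q\to\infty$. Let $E_k$ be the union of the intervals of
length $\tau d$ centered at the $x_i$. Then
\[
F_k-F_{k-1}=\frac1{n_k}\sum_iu_\tau\left(\frac{\cdot-x_i}d\right),
\quad\text{and we set}\quad
\psi_k:=\sum_iv_\tau\left(\frac{\cdot-x_i}d\right).
\]
Functions $g_i$ with essentially disjoint supports satisfy
$[\sum_ig_i]_{s,p}^p\le2^{p-1}\sum_i[g_i]_{s,p}^p$. By this, scaling, and
Lemma \ref{l-block},
\[
[F_k-F_{k-1}]_{s,p}\lesssim n_k^{-1/p'}d^{1/p-s}\gamma(\tau)=1,\qquad
[\psi_k]_{1-s,p'}\lesssim\frac{n_k^{1/p'}d^{s-1/p}}{\gamma(\tau)}=1.
\]
As $Q\to\infty$, $F_k-F_{k-1}\to0$ uniformly and $\psi_k\to0$ in $L^1$, hence
almost everywhere along a subsequence. We apply the Brezis--Lieb lemma
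\cite{bli} to the difference quotients. It allows us to choose $Q$
arbitrarily large so that, inductively,
\begin{equation}\label{e-add}
[F_k-F_0]_{s,p}^p\le Ck,\qquad
\Big[\sum_{j=1}^k(-1)^j\psi_j\Big]_{1-s,p'}^{p'}\le Ck,
\end{equation}
with $C$ depending only on $s$ and $p$.

For $k\ge2$, put $h_{k-1}:=n_k^{-1}\exp(\mathrm in_kF_{k-1})$. As
$Q\to\infty$, this function tends to $0$ uniformly, while its Lipschitz
constant stays equal to that of $F_{k-1}$. Hence $\widetilde h_{k-1}$ stays
bounded in $W^{1,1}$ and tends to $0$ in $W^{s,p}$. We take $Q$ so large
that the second inequality in (iii) holds for $h_{k-1}$. The first one
follows from $n_k\ge2^k$.

Now define
\[
F:=F_{2N},\qquad G:=\sum_{j=1}^{2N}(-1)^jF_j,\qquad
\psi:=\sum_{j=1}^{2N}(-1)^j\psi_j.
\]
Since $|F_k-F_{k-1}|\le2^{-k}$, we have $|G|\le1$. Since $F$ is monotone and
$F_0$ is a fixed bounded Lipschitz function, (i) follows from \eqref{e-add}.

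\emph{Step 2: proof of} (ii). We have $1\ge\psi_1\ge\psi_2\ge\dots\ge0$, so
$-1\le\psi\le0$. On $E_j\setminus\operatorname{supp}\psi_{j+1}$, where
$\psi_{2N+1}:=0$, the function $\psi$ equals $0$ for even $j$ and $-1$ for
odd $j$. Also $\nu_j(\operatorname{supp}\psi_{j+1})\le\frac14$. Therefore
$\int\psi\,d\nu_j\ge-\frac14$ for even $j$, and
$\int\psi\,d\nu_j\le-\frac34$ for odd $j$. Summing gives
$\int G'\psi\ge N/2$. The seminorm estimate is in \eqref{e-add}.

\emph{Step 3: proof of} (iv). Let $I:=[x,y]$ and $\nu:=\nu_{2N}$. For
$j<2N$, both $\nu_j$ and $\nu$ give mass $1/n_{j+1}$ to every cell of
generation $j+1$. The interval $I$ cuts at most two of these cells, so
\begin{equation}\label{e-cells}
|\nu_j(I)-\nu(I)|\le2/n_{j+1}.
\end{equation}
Let $j_0$ be the largest $j\in\{1,\dots,2N-1\}$ with $\nu(I)<1/n_{j+1}$, and
let $j_0:=0$ if there is none. If $1\le j\le j_0$, then
$n_{j+1}\nu_j(I)<3$ by \eqref{e-cells}. Since
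$|e^{\mathrm it}-1|\ge t/2$ on $[0,3]$, it follows that
$\nu_j(I)\le2Dh_j(x,y)$. For the other indices, \eqref{e-cells} and the
choice of $j_0$ give
\[
\Big|\sum_{j_0<j\le2N}(-1)^j\nu_j(I)\Big|
\le\nu(I)+\sum_{j_0<j<2N}\frac2{n_{j+1}}\le5\nu(I).
\]
Since $G(y)-G(x)=\sum_j(-1)^j\nu_j(I)$ and $\nu(I)=DF(x,y)$, this proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-size}]
Suppose that $sp\ge1$ and that \eqref{e-size} holds. By \eqref{e-cut} and
Proposition \ref{p-constr},
\[
D\widetilde G\le5D\widetilde F+8D\chi
+2\sum_j\left(D\operatorname{Re}\widetilde h_j+D\operatorname{Im}\widetilde h_j\right).
\]
The properties of $\cY$ and the upper bound in \eqref{e-size} give
$\cY(D\widetilde G)\le CN^{\theta/p}+C_N\varepsilon$, where $C_N$ does not
depend on $\varepsilon$. We choose $\varepsilon:=1/C_N$, so that
$\cY(D\widetilde G)\lesssim N^{\theta/p}$.

Take $\eta\in C_c^\infty((0,1)^{n-1})$ with integral $1$ (omit it if $n=1$).
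Put $\Psi(x):=\psi(x_1)\eta(x_2,\dots,x_n)$ and
$\Lambda f:=-\int f\,\partial_1\Psi$. Then
$|\Lambda f|\lesssim\|f\|_{W^{1,1}}$. By the duality of Besov spaces,
\[
|\Lambda f|\lesssim\|\Psi\|_{W^{1-s,p'}}\|f\|_{W^{s,p}}
\lesssim N^{1/p'}\|f\|_{W^{s,p}}.
\]
Consequently,
\[
\frac N2\le\Lambda\widetilde G\lesssim K(N^{1/p'},\widetilde G;W^{1,1},W^{s,p})
\lesssim N^{\theta/p'}\cY(D\widetilde G)\lesssim N^\theta.
\]
This is impossible for large $N$, and Theorem \ref{t-size} is proved.
\end{proof}

\section{Proof of Theorem \ref{t-main} (The $K$-Functional and the Mean Work)}\label{s3}

Write $\delta:=1/N$ and $P:=P_\delta$. Let $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2(m)$. The spectral theorem gives
$0\le1-P\le1-P^2$ and
\begin{equation}\label{e-spec}
\langle g,(1-P)g\rangle\le\delta\cE(g)\quad(g\in H),\qquad
2\delta\cE(Pb)\le\|b\|^2-\|Pb\|^2\quad(b\in L^2(m)).
\end{equation}

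Each $X_k$ has distribution $m$. For square integrable $U$, let
$\pi_kU\in L^2(m)$ be its conditional expectation given $X_k$, defined by
$\langle\pi_kU,g\rangle=\E[Ug(X_k)]$ for all $g\in L^2(m)$. The operator
$\pi_k$ is a positive contraction. If $U$ depends only on
$X_0,\dots,X_{k-1}$, then the Markov property and the symmetry of $P$ give
$\pi_kU=P\pi_{k-1}U$.

Let $R_k:=Y_k-B_k$ be the overshoot. If $R_k\ne0$, then
$B_k=\lambda\upsilon(X_k)\operatorname{sgn}R_k$. Hence
\begin{equation}\label{e-over}
Y_k^2-B_k^2=2\lambda\upsilon(X_k)|R_k|+R_k^2.
\end{equation}
All of $Y_k,B_k,R_k$ are bounded by $\delta\sum_j|\mu(X_j)|$, so they are
square integrable. Put $b_k:=\pi_kB_k$ and $r_k:=\pi_kR_k$. Then $b_0=0$ and
\begin{equation}\label{e-rec}
b_k+r_k=Pb_{k-1}+\delta\mu,\qquad|b_k|\le\lambda\upsilon.
\end{equation}
For $1\le k\le N$, define
\[
\cW_k:=\E\Big[B_k^2+\sum_{j=1}^k(Y_j^2-B_j^2)\Big],\qquad
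\mathcal D_k:=\|b_k\|^2+\sum_{j=0}^{k-1}\left(\|b_j\|^2-\|Pb_j\|^2\right).
\]
Thus $\cW_N=\cW_{N,\lambda}(\mu)$. The key fact is that the mean work depends
only on the averages $b_j$, and that it controls their energy.

\begin{lemma}\label{l-energy}
For $1\le k\le N$,
\begin{equation}\label{e-work}
\cW_k=2\delta\sum_{j=0}^{k-1}\langle Pb_j,\mu\rangle+k\delta^2\|\mu\|^2.
\end{equation}
Moreover, $\|b_k\|^2\le\cW_k$,
$2\lambda\sum_{j=1}^k\int|r_j|\upsilon\,dm\le\cW_k$, and
$\mathcal D_k\le2\cW_k$.
\end{lemma}

\begin{proof}
Since $B_0=0$, we have $\cW_k=\sum_{j=1}^k\E(Y_j^2-B_{j-1}^2)$. Furthermore,
\[
\E(Y_j^2-B_{j-1}^2)=\E\left[2\delta B_{j-1}\mu(X_j)+\delta^2\mu(X_j)^2\right]
=2\delta\langle Pb_{j-1},\mu\rangle+\delta^2\|\mu\|^2.
\]
This proves \eqref{e-work}. The next two estimates follow from
\eqref{e-over}, together with $\|b_k\|^2\le\E B_k^2$ and
$\int|r_j|\upsilon\,dm\le\E[\upsilon(X_j)|R_j|]$.

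By \eqref{e-rec}, the last expression in the display above equals
\[
\|b_j+r_j\|^2-\|Pb_{j-1}\|^2
\ge\|b_j\|^2-\|Pb_{j-1}\|^2-2\lambda\int|r_j|\upsilon\,dm.
\]
Summing over $j\le k$ gives $\cW_k\ge\mathcal D_k-\cW_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{The lower bound.} Summing \eqref{e-rec} over $k$, we obtain
$\mu=\mu_0+\mu_1$ with
\[
\mu_0:=\sum_{k=1}^Nr_k,\qquad\mu_1:=b_N+\sum_{j=0}^{N-1}(1-P)b_j.
\]
Lemma \ref{l-energy} gives $\lambda\int|\mu_0|\upsilon\,dm\le\cW_N/2$. For
$g\in H$, the Cauchy--Schwarz inequality and \eqref{e-spec} give
\[
\langle\mu_1,g\rangle^2\le
\Big(\|b_N\|^2+\sum_{j=0}^{N-1}\langle b_j,(1-P)b_j\rangle\Big)
\left(\|g\|^2+N\langle g,(1-P)g\rangle\right)\le\mathcal D_N\|g\|_H^2.
\]
Hence $\|\mu_1\|_{H^*}^2\le2\cW_N$, and so $\cL_\lambda(\mu)\le\frac52\cW_N$.

\emph{The upper bound.} Choose $k=k(N)$ for which $\cW_k$ is largest, and
call this largest value $\cW_N^*$. Put
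$\bar b_N:=\delta\sum_{j=0}^{k-1}b_j$ and $g_N:=P\bar b_N$. Then
$|\bar b_N|\le\lambda\upsilon$ and $\|g_N\|^2\le\|\bar b_N\|^2\le\cW_N^*$.
By convexity, \eqref{e-spec}, and Lemma \ref{l-energy},
\[
\cE(g_N)\le\delta\sum_{j=0}^{k-1}\cE(Pb_j)\le\frac12\mathcal D_k\le\cW_N^*.
\]
Also, \eqref{e-work} gives
\begin{equation}\label{e-star}
\cW_N^*\le2\langle\mu,g_N\rangle+\delta\|\mu\|^2.
\end{equation}
In particular, $\cW_N^*$ is bounded in $N$.

Let $\ell:=\limsup_N\cW_N^*$. Pass to a subsequence along which
$\cW_N^*\to\ell$ and $g_N\to g$ weakly in $H$. Then $\|g\|_H^2\le2\ell$. For
$\phi\in L^2(m)$,
\[
\langle\bar b_N-g_N,\phi\rangle=\langle\bar b_N,\phi-P_{1/N}\phi\rangle\to0.
\]
So $\bar b_N\to g$ weakly in $L^2(m)$, and therefore $|g|\le\lambda\upsilon$.
Now take any decomposition $\mu=\mu_0+\mu_1$ in $L^2(m)$. By \eqref{e-star},
\[
\ell\le2\langle\mu,g\rangle
\le2\lambda\int|\mu_0|\upsilon\,dm+2\sqrt{2\ell}\,\|\mu_1\|_{H^*}
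\le2\lambda\int|\mu_0|\upsilon\,dm+\frac\ell2+4\|\mu_1\|_{H^*}^2.
\]
Thus $\ell\le8\cL_\lambda(\mu)$, which proves Theorem \ref{t-main}.
\end{proof}

\section{Proof of Theorem \ref{t-line} (Truncated Variation and Jump Counts)}\label{s4}

In this section $\upsilon\equiv1$. We first compare the work of a single
path with $\Phi_\lambda$. The relation between the overshoots and the
truncated variation is known in continuous time \cite{lg}; we include the
short discrete argument.

\begin{lemma}\label{l-path}
Let $S(k/N):=\delta\sum_{j=1}^k\mu(X_j)$ and
$W_\lambda:=B_N^2+\sum_{k=1}^N(Y_k^2-B_k^2)$. Then
\[
\Phi_{2\lambda}(S)\le3W_\lambda,\qquad
W_\lambda\le4\Phi_\lambda(S)+\delta^2\sum_{k=1}^N\mu(X_k)^2.
\]
\end{lemma}

\begin{proof}
Put $T:=\sum_k|R_k|$. By \eqref{e-over},
$W_\lambda=B_N^2+2\lambda T+\sum_kR_k^2$. We have
$S(k/N)=B_k+\sum_{j\le k}R_j$ and $|B_k|\le\lambda$. Hence
$V_{2\lambda}(S)\le T$ and
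$\min\{2\lambda,|S(1)|\}^2\le2B_N^2+4\lambda T$. These give the first
inequality.

For the second, group the nonzero $R_j$ into maximal runs of equal sign. Let
$e_i$ be the sign of the $i$th run, $k_i$ its last index, and $k_0:=0$. Then
$B_{k_i}=\lambda e_i$ and $B_{k_{i-1}}\in\{0,-\lambda e_i\}$. Therefore
\[
e_i\left[S(k_i/N)-S(k_{i-1}/N)\right]\ge\lambda+\sum_{k_{i-1}<j\le k_i}|R_j|,
\]
and so $T\le V_\lambda(S)$. Finally,
$B_N^2\le2\min\{\lambda,|S(1)|\}^2+2\lambda T$ and
$|R_k|\le\delta|\mu(X_k)|$.
\end{proof}

Now let $\{X_t\}_{t\in[0,1]}$ be a jointly measurable Markov process with
semigroup $\{P_t\}$ and initial distribution $m$. For $\mu\in L^2(m)$, put
$I_\mu(t):=\int_0^t\mu(X_\tau)\,d\tau$.

\begin{proposition}\label{p-tv}
For any $\mu\in L^2(m)$ and $\lambda>0$,
$\frac1{80}\cL_\lambda(\mu)\le\E\Phi_\lambda(I_\mu)\le192\,\cL_\lambda(\mu)$.
\end{proposition}

\begin{proof}
The definitions give
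\begin{equation}\label{e-sub}
\Phi_{2\lambda}(a+d)\le8\Phi_\lambda(a)+8\Phi_\lambda(d),\qquad
\Phi_\lambda(d)\le2\operatorname{Var}(d)^2,
\end{equation}
where $\operatorname{Var}$ is the total variation. Apply Lemma \ref{l-path}
to the chain $\{X_{k/N}\}_k$, and let $I^N$ be the restriction of $I_\mu$ to
$\{k/N:0\le k\le N\}$. As $N\to\infty$,
\[
\E\operatorname{Var}(I^N-S)^2
\le\int_0^1\E\left|\mu(X_t)-\mu(X_{\lceil Nt\rceil/N})\right|^2dt
\le2\sup_{t\le1/N}\langle\mu,\mu-P_t\mu\rangle\to0.
\]
By Theorem \ref{t-main}, Lemma \ref{l-path}, and \eqref{e-sub},
\[
\tfrac25\cL_{2\lambda}(\mu)\le\cW_{N,2\lambda}(\mu)
\le4\E\Phi_{2\lambda}(S)+o(1)\le32\E\Phi_\lambda(I_\mu)+o(1).
\]
In the other direction,
\[
\E\Phi_{4\lambda}(I^N)\le8\E\Phi_{2\lambda}(S)+o(1)
\le24\cW_{N,\lambda}(\mu)+o(1)\le192\cL_\lambda(\mu)+o(1).
\]
Since $I_\mu$ is continuous, $\Phi_{4\lambda}(I^N)$ increases to
$\Phi_{4\lambda}(I_\mu)$ along $N=2^j$. As $\cL_\lambda$ is nondecreasing in
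$\lambda$, both estimates follow.
\end{proof}

\begin{theorem}\label{t-rn}
Let $\alpha\in(0,1]$, and let $X$ be the process on $\R^n$ with generator
$-(-\Delta)^\alpha$, started from Lebesgue measure. Let $\mu\in L^2(\R^n)$,
$\theta\in(0,1)$, $r\in(0,\infty]$, and $q:=\frac2{2-\theta}$. Then, with
constants independent of $n$,
\[
L_\lambda(\mu;L^1,H^{-\alpha})\sim\E\Phi_\lambda(I_\mu),\qquad
\|\mu\|_{(L^1,H^{-\alpha})_{\theta,r}}\sim
\left\|\lambda[\E N_\lambda(I_\mu)]^{\frac1q}\right\|_{L^r(d\lambda/\lambda)}.
\]
\end{theorem}

\begin{proof}
Here $H^*=H^{-\alpha}$, with norms that agree up to a factor $\sqrt2$.
Suppose $\mu=\mu_0+\mu_1$ with $\mu_0\in L^1$ and $\mu_1\in H^{-\alpha}$.
Then $\mu_0*\rho_\varepsilon\in L^2$,
$\|\mu_0*\rho_\varepsilon\|_1\le\|\mu_0\|_1$, and
$\mu-\mu_0*\rho_\varepsilon\to\mu_1$ in $H^{-\alpha}$. Thus
$L_\lambda(\mu;L^1,H^{-\alpha})\sim\cL_\lambda(\mu)$, and the first formula
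is Proposition \ref{p-tv}.

For every path $a$,
\[
\lambda^2N_{2\lambda}(a)\le\Phi_\lambda(a)
\le\lambda\int_\lambda^\infty N_t(a)\,dt+2\int_0^\lambda tN_t(a)\,dt.
\]
Put $c_j:=2^{jq}\E N_{2^j}(I_\mu)$ and $\eta:=\min\{q-1,2-q\}>0$. Since $N_t$
is nonincreasing in $t$, for $\lambda\in[2^k,2^{k+1})$ we get
\[
c_{k+2}\lesssim\lambda^{q-2}\E\Phi_\lambda(I_\mu)
\lesssim\sum_{j\in\mathbb Z}2^{-\eta|j-k|}c_j.
\]
Convolution with $\{2^{-\eta|j|}\}$ is bounded on $\ell^{r/q}$. The second
formula now follows from \eqref{e-power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-line}]
The map $f\mapsto f+f'$ is an isomorphism from $W^{1,1}(\R)$ onto $L^1(\R)$
and from $H^s(\R)$ onto $H^{s-1}(\R)$, with absolute constants. Its inverse
is convolution with $e^{-x}\mathbf 1_{(0,\infty)}(x)$. So Theorem
\ref{t-rn}, with $\alpha=1-s$, gives the formulae in (i) and (ii) for each
$f_\varepsilon$.

Mollification is a contraction on $W^{1,1}$ and on $H^s$, and it converges
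strongly to the identity on both. Hence, for $f\in W^{1,1}+H^s$,
$L_\lambda(f_\varepsilon)\le L_\lambda(f)$ and
$L_\lambda(f_\varepsilon)\to L_\lambda(f)$. Together with \eqref{e-power}
and Fatou's lemma, this proves (i) and (ii).

If $f\in{\rm BV}+H^s$, then $L_1(f_\varepsilon;W^{1,1},H^s)$ is bounded in
$\varepsilon$. Conversely, if it is bounded, then
$f_\varepsilon=g_\varepsilon+h_\varepsilon$ with $g_\varepsilon$ bounded in
$W^{1,1}$ and $h_\varepsilon$ bounded in $H^s$. Along a sequence
$\varepsilon\to0$, $h_\varepsilon$ converges weakly to some $h\in H^s$. Then
$g_\varepsilon\to f-h$ as distributions, so $f-h\in{\rm BV}$. This proves
(iii).
\end{proof}

\begin{remark}\label{r-gn}
\begin{enumerate}
\item[(i)] Let $s\in[0,1)$, $\alpha=1-s$, and $q\in(1,2)$. Applying Theorem
\ref{t-rn} to $\partial_jf$ gives, for $f\in C_c^\infty(\R^n)$,
\[
\int_0^\infty\lambda^{q-1}\E N_\lambda(I_{\partial_jf})\,d\lambda
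\le C_q\|\partial_jf\|_1^{2-q}\|f\|_{H^s}^{2q-2}.
\]
This Gagliardo--Nirenberg inequality holds in the exceptional range, and its
constant does not depend on the dimension.
\item[(ii)] For Brownian motion on $\R$, Theorems A and \ref{t-rn} give
$\int_0^\infty\lambda^{q-1}\E N_\lambda(I_\mu)\,d\lambda
\sim\|\mu\|^q_{B^{-2/q'}_{q,q}}$ for $q\in(1,2)$ and $\mu\in L^2(\R)$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{t-weight} (Muckenhoupt Weights)}\label{s5}

We use the following standard facts about a weight $w\in A_2(\R)$. It is
doubling, it belongs to $A_{2-\epsilon}$ for some $\epsilon>0$, and $M$ is
bounded on $L^2_w$ \cite{g}. Mikhlin multipliers are bounded on $L^2_w$
\cite{k}. Finally, $H^\alpha_w=B^{\alpha,w}_{2,2}$ and
$(L^2_w,W^{1,2}_w)_{\alpha,2}=H^\alpha_w$ for $\alpha\in(0,1)$ \cite{b}.

\begin{lemma}\label{l-form}
Let $\alpha:=1-s$, and let $\cE$ be as in \eqref{e-form}, on its maximal
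domain in $L^2_w$. Then $\cE$ is a Dirichlet form, $H=H^\alpha_w$ with
equivalent norms, and the associated semigroup satisfies $P_t1=1$.
\end{lemma}

\begin{proof}
For $t\in(0,2]$, let $I_{x,t}:=(x-t,x+t)$ and
\[
o_t(x)^2:=\frac1{w(I_{x,t})}\int_{I_{x,t}}|g(x)-g(y)|^2w(y)\,dy,\qquad
O(t,g):=\|o_t\|_{L^2_w}.
\]
Doubling gives $O(t,g)\lesssim\|g\|_{L^2_w}$. The bound $o_t\le2tM(g')$
gives $O(t,g)\lesssim t\|g'\|_{L^2_w}$. Conversely, by the $A_2$ condition,
\[
|g-g*\rho_t|(x)+t|(g*\rho_t)'|(x)
\lesssim\frac1t\int_{I_{x,t}}|g(x)-g(y)|\,dy\lesssim o_t(x).
\]
Hence $K(t,g;L^2_w,W^{1,2}_w)\sim O(t,g)+t\|g\|_{L^2_w}$, and so
\[
\|g\|_{H^\alpha_w}^2\sim\|g\|_{L^2_w}^2
+\int_0^2t^{-2\alpha}O(t,g)^2\,\frac{dt}t.
\]
For $|x-y|<1$, doubling shows that
\[
\int_{|x-y|}^2\frac{dt}{t^{1+2\alpha}w(I_{x,t})}
\sim\frac1{|x-y|^{2\alpha}w([x,y])}.
\]
The pairs with $1\le|x-y|<2$ contribute at most $C\|g\|^2_{L^2_w}$. Therefore
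$\|g\|_{H^\alpha_w}\sim\|g\|_H$. Thus $\cE$ is closed and densely defined.
It does not increase under normal contractions, so it is a Dirichlet form
and generates a symmetric sub-Markov semigroup \cite{fot}.

Take $\frac1R$-Lipschitz functions $\chi_R$ with
$\mathbf 1_{[-R,R]}\le\chi_R\le\mathbf 1_{[-2R,2R]}$. The estimates above and
$w\in A_{2-\epsilon}$ give $\cE(\chi_R)\lesssim R^{-2}w([-2R,2R])\to0$. By
the spectral theorem, $\|P_t\chi_R-\chi_R\|_{L^2_w}^2\le t\cE(\chi_R)\to0$.
Hence $P_t1=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-weight}]
We first reduce to smooth decompositions. Let
$S_jg:=(\chi_jg)*\rho_{1/j}$, with $\chi_j$ as above. These operators are
uniformly bounded, and converge strongly to the identity, on
$W^{1,1}_\upsilon$, $L^2_u$, and $W^{1,2}_u$. By interpolation, the same is
true on $H^s_u$. If $f\in C_c^\infty$ and $f=f_0+f_1$, then $S_jf_0\to f_0$
in $W^{1,1}_\upsilon$ and $f-S_jf_0=(f-S_jf)+S_jf_1\to f_1$ in $H^s_u$. So
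$L_\lambda(f;W^{1,1}_\upsilon,H^s_u)$ can be computed using only
$f_0,f_1\in C_c^\infty$.

We now prove (i). Since $e^{-|\cdot|}*\upsilon\lesssim M\upsilon\lesssim\upsilon$,
the map $f\mapsto f+f'$ is an isomorphism from $W^{1,1}_\upsilon$ onto
$L^1_\upsilon$. By the multiplier theorem, it is also an isomorphism from
$H^s_u$ onto $H^{s-1}_u$. The map $\phi\mapsto\phi u$ takes $L^2_u$ onto
$L^2(m)$, and $\langle\phi u,g\rangle=\int\phi g\,dx$. By Lemma \ref{l-form}
and the duality between $H^{1-s}_w$ and $H^{s-1}_u$,
\[
\int|\phi u|\upsilon\,dm=\|\phi\|_{L^1_\upsilon},\qquad
\|\phi u\|_{H^*}\sim\|\phi\|_{H^{s-1}_u}.
\]
Hence $L_\lambda(f;W^{1,1}_\upsilon,H^s_u)\sim\cL_\lambda((f+f')u)$, and (i)
follows from Theorem \ref{t-main}.

For (ii) we use the Rubio de Francia iteration. Let $p_0:=\min\{p,p'\}$, so
that $\beta=p_0/(2-p_0)$. For nonzero $h\in L^{p_0}$, put
\[
v:=\frac12\left(\frac{|h|}{\|h\|_{p_0}}\right)^{2-p_0},\qquad
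\omega:=\sum_{k=0}^\infty\frac{M^kv}{(2\|M\|_{L^\beta\to L^\beta})^k}.
\]
Then $\omega\in\mathcal U_p$ and $\omega\ge v$. Together with H\"older's
inequality, this gives
\begin{equation}\label{e-rdf}
\|h\|_{p_0}^2\le\int\frac{h^2}\omega\ \text{ for all }\omega\in\mathcal U_p,
\qquad
\int\frac{h^2}\omega\le2\|h\|_{p_0}^2\ \text{ for some }\omega\in\mathcal U_p.
\end{equation}
The $A_2$ constants of $\omega$ and $1/\omega$ are bounded uniformly over
$\mathcal U_p$. If $p<2$, apply \eqref{e-rdf} to $h=J^sf_1$. Then (ii)
follows from (i).

Let $p>2$, and write $L:=L_\lambda(f;W^{1,1}_\upsilon,H^{s,p})$ and
$L^\omega:=L_\lambda(f;W^{1,1}_\upsilon,H^s_\omega)$. H\"older's inequality
gives $L^\omega\le L$ for all $\omega\in\mathcal U_p$. For the converse, note
that $L_\lambda$ is a continuous convex function on
$W^{1,1}_\upsilon+H^{s,p}$. Let $\Lambda$ be a subgradient at $f$. Then
\[
\|\Lambda\|_{(W^{1,1}_\upsilon)^*}\le\lambda,\qquad
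L=\Lambda f-\tfrac14\|h\|_{p'}^2,
\]
where $h\in L^{p'}$ is defined by $\Lambda g=\int hJ^sg$ for $g\in H^{s,p}$.
Choose $\omega$ for this $h$ as in the second part of \eqref{e-rdf}. If
$f=f_0+f_1$ with $f_0,f_1\in C_c^\infty$, then
\[
\Lambda f\le\lambda\|f_0\|_{W^{1,1}_\upsilon}
+\sqrt2\,\|h\|_{p'}\|f_1\|_{H^s_\omega}
\le\lambda\|f_0\|_{W^{1,1}_\upsilon}+\tfrac14\|h\|_{p'}^2+2\|f_1\|^2_{H^s_\omega}.
\]
Hence $L\le2L^\omega$. Applying (i) once more proves (ii).
\end{proof}

\end{document}
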